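\documentclass{amsart}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ah}{{\mathbf{a}_{\rm hom}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[A short proof of strong convergence]{A Short Proof of Strong Convergence to the Homogenized Limit for Random Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

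\begin{document}

\begin{abstract}
We study divergence form parabolic equations on the integer lattice whose coefficients are either independent in space and time or driven by the Langevin dynamics of a massive field. Conlon and Fahim proved that the averaged Green's function, together with its first and second differences, converges point-wise to the homogenized Green's function, with a small positive exponent in the rate. We give a short proof of their theorem, based on one weighted energy inequality and the spectral gap of the dynamics. The proof applies to differences of all orders, allows every exponent less than $2$, and needs no smoothness of the coefficients. For averaged solutions it gives the optimal rate $\ve^2$.
\end{abstract}

\maketitle

\section{Introduction.}

We work on a probability space $(\Om,\mathcal{F},P)$, with expectation $\langle\,\cdot\,\rangle$, which carries a group of measure preserving space-time translations $\tau_{x,t}$. Here $x\in\Z^d$, $d\ge1$, and $t$ ranges over $\Z$ or over $\R$. Let $\ba(\om)$ be a random real symmetric $d\times d$ matrix with
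\be\label{ell}
\la I_d\le \ba(\om)\le\La I_d,\qquad \om\in\Om,
\ee
where $0<\la\le\La$. Write $\mathbf{e}_1,\dots,\mathbf{e}_d$ for the coordinate vectors. The lattice gradient $\na$ and its adjoint $\na^*$ have components
\[
\na_jv(x)=v(x+\mathbf{e}_j)-v(x),\qquad \na_j^*v(x)=v(x-\mathbf{e}_j)-v(x).
\]
The equations to be studied are, in discrete and in continuous time respectively,
\begin{align}
u(x,t+1,\om)-u(x,t,\om)&=-\na^*\ba(\tau_{x,t}\om)\na u(x,t,\om),\label{disc}\\
\frac{\pa u(x,t,\om)}{\pa t}&=-\na^*\ba(\tau_{x,t}\om)\na u(x,t,\om),\label{cont}
\end{align}
for $x\in\Z^d$ and $t\ge0$, with finitely supported data $u(x,0,\om)=h(x)$. Equation (\ref{cont}) is understood in integrated form in $\ell^2(\Z^d)$. In all statements about (\ref{disc}) the time argument of $u$ is an integer.

Given $f\in C_0^\infty(\R^d)$ and $0<\ve\le1$, let $u_\ve$ be the solution with $h(x)=f(\ve x)$. Qualitative homogenization theory (see \cite{loy} and the references in \cite{cf}) shows under ergodicity assumptions that $u_\ve(x/\ve,t/\ve^2,\om)$ approaches the solution of a problem
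\be\label{hom}
\frac{\pa u_{\rm hom}}{\pa t}=\sum_{i,j=1}^d\ah(i,j)\frac{\pa^2u_{\rm hom}}{\pa x_i\pa x_j},\qquad u_{\rm hom}(x,0)=f(x),\quad x\in\R^d,
\ee
in which $\ah$ is a constant symmetric matrix. Conlon and Fahim \cite{cf}, building on the elliptic work of Conlon and Spencer \cite{cs}, obtained a rate for the convergence of the mean of $u_\ve$ in the following two environments.

\smallskip
\noindent{\it (I) Independent variables.} The equation is (\ref{disc}) with $4d\La\le1$, and the matrices $\ba(\tau_{x,t}\cdot)$, $(x,t)\in\Z^{d+1}$, are i.i.d.

\smallskip
\noindent{\it (II) Massive field.} Let $m>0$, and let $V:\R^d\to\R$ be a $C^2$ function whose Hessian obeys the bounds (\ref{ell}). The measure $P$ is the law of the stationary Markov process
\be\label{sde}
d\phi(x,t)=-\tfrac12\left\{\na^*V'(\na\phi(x,t))+m^2\phi(x,t)\right\}dt+dB(x,t),\qquad x\in\Z^d,
\ee
where the $B(x,\cdot)$ are independent Brownian motions. This process has continuous paths and is invariant under $\tau_{x,t}\phi=\phi(\cdot+x,\cdot+t)$. It is defined \cite{c1,fs} as the limit, in finite dimensional distributions, of the stationary solutions of (\ref{sde}) on periodic cubes increasing to $\Z^d$. The equation is (\ref{cont}) with $\ba(\phi)=\tilde\ba(\phi(0,0))$, where $\tilde\ba$ is a Borel function from $\R$ to the symmetric matrices satisfying (\ref{ell}).

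\smallskip
In \cite{cf} the function $\tilde\ba$ is also required to be $C^1$ with bounded derivative, which we shall not need. Throughout, $C$ and $c$ denote positive constants which may change from line to line. They depend only on $d,\la,\La$ in case (I) and only on $d,\la,\La,m$ in case (II). Any further dependence is shown by a subscript.

\begin{theorem}\label{rate}
In each of the environments {\rm (I)} and {\rm (II)} there is a symmetric matrix $\ah$ satisfying (\ref{ell}) such that for all $f\in C_0^\infty(\R^d)$,
\be\label{rateineq}
\sup_{x\in\ve\Z^d,\ t\ge0}\left|\langle u_\ve(x/\ve,t/\ve^2,\cdot)\rangle-u_{\rm hom}(x,t)\right|\le C_f\,\ve^2,\qquad 0<\ve\le1.
\ee
\end{theorem}

This matrix is necessarily the one given by the qualitative theory; see Remark \ref{ident}. Theorem 1.2 of \cite{cf} is (\ref{rateineq}) with $\ve^\al$ in place of $\ve^2$, for some $\al>0$ depending on $d$ and $\La/\la$.

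The main theorem of \cite{cf} is a point-wise form of this estimate. The averaged Green's function $G_\ba(x,t)$ is the mean of the solution whose initial data is the Kronecker function $\delta$ at the origin. Linearity and translation invariance give, for general data,
\be\label{conv}
\langle u(x,t,\cdot)\rangle=\sum_{y\in\Z^d}G_\ba(y,t)h(x-y).
\ee
Let $G_\ah(x,t)$ be the Gaussian kernel of (\ref{hom}). We write $\na^k$ for any product of $k$ of the operators $\na_j,\na_j^*$, and set
\be\label{rho}
\rho(x,t)=\min\left\{|x|,\ \frac{|x|^2}{\La t+1}\right\}.
\ee

\begin{theorem}\label{main}
Consider either of the environments {\rm (I)} and {\rm (II)}. Let $k\ge0$ be an integer, let $0<\al\le2$, and put $\ga=(2-\al)/[20(d+k+2)]$. Then for $x\in\Z^d$ and $\La t\ge1$,
\be\label{mainineq}
\left|\na^kG_\ba(x,t)-\na^kG_\ah(x,t)\right|\le\frac{C_k}{[\La t+1]^{(d+k+\al)/2}}\,e^{-\ga\rho(x,t)}.
\ee
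\end{theorem}

Theorem 1.3 of \cite{cf} asserts (\ref{mainineq}) for $k=0,1,2$ and some $\al,\ga>0$ depending only on $d$ and $\La/\la$. It follows from Theorem \ref{main}, for example with $\al=1$ and $\ga=1/[20(d+4)]$.

The proof in \cite{cf} rests on the regularity of an effective symbol in the space and time frequencies. It uses parabolic Calder\'on--Zygmund theory, multilinear interpolation in weak $L^p$ spaces, Poincar\'e inequalities on path space derived from the Malliavin calculus, and, for $k=2$, the H\"older estimate of Delmotte and Deuschel \cite{dd}. That method was extended to massless fields in \cite{cf2}. In the elliptic problem, Conlon and Dabkowski \cite{cd} have recently replaced the use of \cite{dd}, which requires a positive semigroup, by an argument based on ideas of Bourgain. For parabolic equations on $\R^d$ there is now a quantitative theory of the random solution itself \cite{abm,gx}. It includes the expansions of the fundamental solution by Pan, Wang and Xu \cite{pwx}, which rely on corrector estimates and large scale regularity.

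Our argument uses only the decorrelation of the environment in time. In case (I) the mean of $u$ solves a constant coefficient equation exactly, a fact familiar for random walks in space-time i.i.d. environments \cite{bmp}. In case (II) the spatial Fourier transform of $G_\ba$ is a matrix element of a self-adjoint semigroup acting on functions of the field at a single time. Because (\ref{sde}) has a spectral gap, this matrix element satisfies a scalar differential equation up to a small error. In both cases Fourier inversion gives (\ref{mainineq}) with $\al=2$ and $\ga=0$. Giving up part of the power of $t$, we then recover the factor $e^{-\ga\rho}$ from a crude deterministic bound. No complex frequencies, regularity theory or maximum principle are involved.

The ingredients have well known antecedents. The closest is the work of Kang and Schenker \cite{ks} on the Schr\"odinger equation with a Markov potential, which combines Pillet's Feynman--Kac formula \cite{p}, a Fourier transform and a gap condition. Section 5 adapts that scheme, which is a relative of Nagaev's spectral method for Markov chains \cite{n}. An $L^2$ gap is used for random walks in dynamic environments in \cite{abf}. The operator $H_\xi$ of \S5 is the Fourier transform of an operator of Helffer--Sj\"ostrand type, as in \cite{ns,gos}. Its reduction to a scalar is a Schur complement with respect to the constants, as is the projected corrector equation of \cite{cf}. Lemma \ref{davies} is the exponential weight argument of Gaffney and Davies \cite{g,da}, and interpolating between a uniform bound and a tail bound is a standard device. Our contribution is the observation that these tools suffice for the theorem of \cite{cf} and improve its exponent.

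Apart from the definition of the process (\ref{sde}) and textbook facts about semigroups and finite dimensional diffusions, the only result we quote is the Brascamp--Lieb inequality. The gap is essential to the argument, which therefore does not cover the massless fields of \cite{cf2} or the qualitative result for general ergodic environments in \cite[Theorem 1.1]{cf}.

\section{Fourier Space Estimates and the Rate of Convergence}

In this section and the next we deduce Theorems \ref{rate} and \ref{main} from a hypothesis on the Fourier transform of $G_\ba$. The hypothesis is verified for environment (I) in \S4 and for environment (II) in \S5. We start with a bound which holds for every realization of the coefficients.

\begin{lem}\label{davies}
Let $u$ solve (\ref{cont}), or (\ref{disc}) with $4d\La\le1$, with data $h=\delta$. Then
\[
|u(x,t,\om)|\le e^{-\rho(x,t)/20},\qquad x\in\Z^d,\ t\ge0.
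\]
\end{lem}

\begin{proof}
Fix $b\in\R^d$ with $|b|\le1/10$, and let $\na_b$ be the operator with components $v\mapsto e^{-b_j}v(\cdot+\mathbf{e}_j)-v$. The function $v(x,t)=e^{b\cdot x}u(x,t,\om)$ solves the same problem as $u$, with $\na^*\ba\na$ replaced by $A=\na_{-b}^*\,\ba\,\na_b$, where $\ba=\ba(\tau_{x,t}\om)$. Since $A$ is bounded on $\ell^2(\Z^d)$ uniformly in $t$, iteration of the equation shows that $v(\cdot,t)\in\ell^2(\Z^d)$.

Put $X=\ba^{1/2}\na_bv$ and $Y=\ba^{1/2}(\na_{-b}-\na_b)v$. With $\ell^2$ norms and inner products we have
\begin{gather*}
\|Y\|^2\le4\La\sum_{j=1}^d\sinh^2(b_j)\,\|v\|^2\le5\La|b|^2\|v\|^2,\\
(v,Av)=(X+Y,X)\ge\tfrac34\|X\|^2-\|Y\|^2.
\end{gather*}
In continuous time this gives $\frac{d}{dt}\|v\|^2\le10\La|b|^2\|v\|^2$ for almost every $t$. In discrete time we also have $\|Av\|^2\le d\La(1+e^{1/10})^2\|X\|^2\le\frac32\|X\|^2$, so that
\[
\|v-Av\|^2\le\|v\|^2+2\|Y\|^2\le(1+10\La|b|^2)\|v\|^2.
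\]
In both cases $\|v(\cdot,t)\|\le e^{5\La|b|^2t}$, and hence $|u(x,t,\om)|\le\exp[5\La|b|^2t-b\cdot x]$. Now take $b=x/(10M)$ with $M=\max\{|x|,\La t+1\}$. Since $\rho=|x|^2/M$, the exponent is at most $\rho/20-\rho/10$.
\end{proof}

In particular the series
\[
\hat G_\ba(\xi,t)=\sum_{x\in\Z^d}G_\ba(x,t)e^{ix\cdot\xi},\qquad\xi\in\R^d,
\]
converges absolutely. Under this transform $\na$ becomes multiplication by the vector $e(\xi)\in\C^d$ with entries $e_j(\xi)=e^{-i\xi_j}-1$. On $[-\pi,\pi]^d$ one has $2|\xi|/\pi\le|e(\xi)|\le|\xi|$.

\begin{hypothesis}\label{hyp}
There is a smooth even function $q:\R^d\to\R$, whose fourth derivatives are bounded by $C$, such that for $\xi\in[-\pi,\pi]^d$ and $t\ge0$,
\begin{gather}
\la|e(\xi)|^2\le q(\xi)\le\La|e(\xi)|^2,\label{qbound}\\
\big|\hat G_\ba(\xi,t)-e^{-tq(\xi)}\big|\le C|\xi|^2(1+t|\xi|^2)\,e^{-ct|\xi|^2}.\label{qapprox}
\end{gather}
\end{hypothesis}

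\begin{lem}\label{fourier}
Under Hypothesis \ref{hyp} the matrix $\ah=\frac12q''(0)$ satisfies (\ref{ell}), and
\be\label{key}
\big|\hat G_\ba(\xi,t)-e^{-t\xi\cdot\ah\xi}\big|\le C|\xi|^2e^{-ct|\xi|^2},\qquad\xi\in[-\pi,\pi]^d,\ t\ge0.
\ee
\end{lem}

\begin{proof}
As $q$ is even and $q(0)=0$, Taylor's theorem gives $|q(\xi)-\xi\cdot\ah\xi|\le C|\xi|^4$. Dividing (\ref{qbound}) by $|\xi|^2$ and letting $\xi\to0$ along rays, we obtain (\ref{ell}) for $\ah$. Both $q(\xi)$ and $\xi\cdot\ah\xi$ are then at least $c|\xi|^2$ on the cube, so
\[
\big|e^{-tq(\xi)}-e^{-t\xi\cdot\ah\xi}\big|\le Ct|\xi|^4e^{-ct|\xi|^2}.
\]
We add this to (\ref{qapprox}) and absorb the factor $1+t|\xi|^2$ by halving $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}, assuming Hypothesis \ref{hyp}]
By (\ref{key}) and periodicity, $|\hat G_\ba(\xi,t)|\le C$ for all $\xi\in\R^d$. The left side of (\ref{key}) is therefore at most $C|\xi|^2$ on the whole of $\R^d$. Let $\hat f(\xi)=\int f(y)e^{iy\cdot\xi}\,dy$. Inserting the inversion formula for $f$ into (\ref{conv}), we find that the difference in (\ref{rateineq}) equals
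\[
\frac1{(2\pi)^d}\int_{\R^d}\hat f(\xi)e^{-ix\cdot\xi}\left[\hat G_\ba(\ve\xi,t/\ve^2)-e^{-t\xi\cdot\ah\xi}\right]d\xi.
\]
Its modulus is at most $C\ve^2\int|\xi|^2|\hat f(\xi)|\,d\xi$.
\end{proof}

\begin{remark}\label{ident}
A symmetric matrix is determined by the solutions of (\ref{hom}), so only one matrix can describe the limit of the means. The same matrix describes any deterministic limit in probability. Indeed, the computation in Lemma \ref{davies} with $b=0$ shows that the $\ell^2$ norm of a solution does not increase. At a fixed time the rescaled solutions, regarded as step functions, are thus bounded in $L^2(\R^d\times\Om)$. A deterministic limit in probability is then also the weak limit of the means.
\end{remark}

\begin{remark}
The power $\ve^2$ cannot be improved even for (\ref{cont}) with $\ba\equiv I_d$. In that case $\hat G_\ba=e^{-t|e(\xi)|^2}$ and $|e(\xi)|^2=|\xi|^2-\frac1{12}\sum_j\xi_j^4+O(|\xi|^6)$. The difference in (\ref{rateineq}) is therefore $\frac{\ve^2t}{12}\sum_j\pa^4u_{\rm hom}/\pa x_j^4+o(\ve^2)$ for fixed $t$.
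\end{remark}

\section{Point-wise Bounds on Averaged Green's Functions}

\begin{proof}[Proof of Theorem \ref{main}, assuming Hypothesis \ref{hyp}]
Let $\La t\ge1$ and $D=\na^kG_\ba-\na^kG_\ah$. We estimate $D$ in two ways.

First, $G_\ba$ is the inverse Fourier integral of $\hat G_\ba$ over $[-\pi,\pi]^d$, and $G_\ah$ is that of $e^{-t\xi\cdot\ah\xi}$ over $\R^d$. The operator $\na^k$ multiplies both integrands by the same factor, which has modulus at most $|\xi|^k$. Inside the cube we apply (\ref{key}), and outside it we use $e^{-t\xi\cdot\ah\xi}\le|\xi|^2e^{-\la t|\xi|^2}$. This yields
\be\label{first}
|D(x,t)|\le C\int_{\R^d}|\xi|^{k+2}e^{-ct|\xi|^2}\,d\xi\le\frac{C_k}{[\La t+1]^{(d+k+2)/2}}.
\ee

Second, Lemma \ref{davies} gives $|G_\ba|\le e^{-\rho/20}$, while
\[
0\le G_\ah(x,t)\le(4\pi\la t)^{-d/2}e^{-|x|^2/(4\La t)}\le Ce^{-\rho(x,t)/20}.
\]
Now $D(x,t)$ is a signed sum of $2^k$ values of $G_\ba-G_\ah$ at points within distance $k$ of $x$, and $\rho(\cdot,t)$ has Lipschitz constant $2$. Hence
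\be\label{second}
|D(x,t)|\le C_k\,e^{-\rho(x,t)/20}.
\ee

Let $\theta=(2-\al)/(d+k+2)$, so that $0\le\theta<1$. Multiplying the power $1-\theta$ of (\ref{first}) by the power $\theta$ of (\ref{second}) gives (\ref{mainineq}).
\end{proof}

\begin{remark}
For $\al\le1$ the inequality (\ref{mainineq}) remains true if the differences $\na_j,\na_j^*$ acting on $G_\ah$ are replaced by the derivatives $\pa/\pa x_j,\,-\pa/\pa x_j$. By Taylor's theorem the change is controlled by the derivatives of $G_\ah$ of order $k+1$ at points $y$ with $|y-x|\le k$. These are at most $C_kt^{-(d+k+1)/2}e^{-|y|^2/(8\La t)}$.
\end{remark}

\section{The Independent Environment}

\begin{proof}[Proof of Hypothesis \ref{hyp} in case {\rm (I)}]
The solution $u(\cdot,t,\om)$ of (\ref{disc}) involves only the coefficients at times $0,\dots,t-1$, so it is independent of the coefficients at time $t$. Taking expectations in (\ref{disc}) we get
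\[
G_\ba(x,t+1)-G_\ba(x,t)=-\na^*\langle\ba\rangle\na G_\ba(x,t).
\]
Thus $\hat G_\ba(\xi,t)=[1-q(\xi)]^t$ with $q(\xi)=e(\xi)^*\langle\ba\rangle e(\xi)$. This is a real even trigonometric polynomial which satisfies (\ref{qbound}) and has fourth derivatives bounded by $C$. Moreover $0\le q\le4d\La\le1$, so $0\le1-q\le e^{-q}\le1-q+q^2/2$. It follows that
\[
0\le e^{-tq}-(1-q)^t\le\tfrac12tq^2e^{-(t-1)q}\le2tq^2e^{-tq},
\]
which together with (\ref{qbound}) implies (\ref{qapprox}).
\end{proof}

\section{The Massive Field Environment}

Write $\phi_t=\phi(\cdot,t)$, and let $\mu$ be the law of $\phi_0$, a measure on configurations $\varphi:\Z^d\to\R$. Let $\cH$ be the complex space $L^2(\mu)$, with norm $\|\cdot\|$ and inner product $[\cdot,\cdot]$ linear in the second variable. We denote by $\Pi$ the orthogonal projection onto the subspace $\cH_0$ of functions with mean zero. Space translations act on $\cH$ by the unitary operators $U_xg(\varphi)=g(\varphi(\cdot+x))$. The transition operators $S_t$ of (\ref{sde}) are characterized by the Markov property
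\be\label{markov}
\big\langle\, g(\phi_t)\ \big|\ \phi_r,\ r\le s\,\big\rangle=(S_{t-s}g)(\phi_s),\qquad s\le t,\ g\in\cH.
\ee
They form a contraction semigroup which fixes $1$ and commutes with the $U_x$ and with complex conjugation. The following standard fact is all that we need to know about the dynamics.

\begin{lem}\label{gap}
One has $S_t=e^{-t\cL}$, where $\cL$ is self-adjoint, $\cL1=0$, and $\cL\ge\kappa$ on $\cH_0$ with $\kappa=m^2/2$.
\end{lem}

\begin{proof}
On a periodic cube, (\ref{sde}) is the finite dimensional gradient diffusion with energy $W(\varphi)=\sum_x\{V(\na\varphi(x))+m^2\varphi(x)^2/2\}$. It is reversible for the probability measure proportional to $e^{-W}d\varphi$, and its Dirichlet form is $\frac12\langle|{\rm grad}\,g|^2\rangle$. For a measure of this form with $W''\ge m^2$, the Brascamp--Lieb inequality \cite{bl} states that ${\rm var}[g]\le m^{-2}\langle|{\rm grad}\,g|^2\rangle$. The spectral gap is therefore at least $\kappa$. So if $g_1,g_2$ are real bounded continuous functions of finitely many coordinates, the covariance of $g_1(\phi_0)$ and $g_2(\phi_t)$ is symmetric in $g_1,g_2$, and
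\[
\big|{\rm cov}[g_1(\phi_0),g_2(\phi_t)]\big|\le e^{-\kappa t}\,{\rm var}[g_1(\phi_0)]^{1/2}\,{\rm var}[g_2(\phi_0)]^{1/2}.
\]
Both statements concern only finite dimensional distributions, so they persist as the cube increases to $\Z^d$. Such functions span a dense subspace of $\cH$. Hence $S_t$ is self-adjoint and has norm at most $e^{-\kappa t}$ on $\cH_0$. For the same functions, continuity of paths gives $\|S_tg-g\|^2\le\langle|g(\phi_t)-g(\phi_0)|^2\rangle\to0$ as $t\to0$. The semigroup is thus strongly continuous, and we take $-\cL$ to be its generator.
\end{proof}

From now on $\ba$ also denotes multiplication by the matrix $\tilde\ba(\varphi(0))$. For $\xi\in\R^d$ let $\pa_\xi:\cH\to\cH^d$ have components $\pa_{j,\xi}=e^{-i\xi_j}U_{\mathbf{e}_j}-1$, and define
\[
A_\xi=\pa_\xi^*\,\ba\,\pa_\xi,\qquad H_\xi=\cL+A_\xi.
\]
Since $0\le A_\xi\le4d\La$, the operator $H_\xi$ is self-adjoint and non-negative on the domain of $\cL$. The next lemma is the analogue for (\ref{cont}) of the formula used in \cite{p,ks}.

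\begin{lem}\label{fk}
For $\xi\in\R^d$ and $t\ge0$ one has $\hat G_\ba(\xi,t)=[1,e^{-tH_\xi}1]$.
\end{lem}

\begin{proof}
For $g\in\cH$ set $F_g(x,\varphi)=e^{-ix\cdot\xi}U_xg(\varphi)$. Applying $\na_j$, $\na_j^*$ or multiplication by an entry of $\tilde\ba(\varphi(x))$ to $F_g$ amounts to applying $\pa_{j,\xi}$, $\pa_{j,\xi}^*$ or the same entry of $\ba$ to $g$. Consequently
\be\label{inter}
\na^*\tilde\ba(\varphi(x))\na F_g(x,\varphi)=F_{A_\xi g}(x,\varphi).
\ee
Let $u$ be the solution of (\ref{cont}) with $h=\delta$, and define $w_t\in\cH$ by
\be\label{wdef}
[g,w_t]=\sum_{x\in\Z^d}\left\langle\,\overline{F_g(x,\phi_t)}\ u(x,t)\right\rangle,\qquad g\in\cH.
\ee
By Lemma \ref{davies} the right side is bounded by $\|g\|\sum_xe^{-\rho(x,t)/20}$. So $w_t$ exists, and it is a measurable and locally bounded function of $t$. The same bound justifies the interchanges of sums and integrals below. Taking $g=1$ gives $[1,w_t]=\hat G_\ba(\xi,t)$.

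We substitute into (\ref{wdef}) the equation
\[
u(x,t)=\delta(x)-\int_0^t\na^*\tilde\ba(\phi(x,s))\na u(x,s)\,ds.
\]
The integrand at time $s$ is determined by $\phi_r$, $r\le s$. By (\ref{markov}), the function $F_g(x,\phi_t)$ paired with it may be replaced by $F_{S_{t-s}g}(x,\phi_s)$. Summing by parts in $x$ and using (\ref{inter}), we obtain
\[
[g,w_t]=[g,1]-\int_0^t[A_\xi S_{t-s}g,w_s]\,ds.
\]
In other words $w_t=1-\int_0^tS_{t-s}A_\xi w_s\,ds$. By Duhamel's formula $e^{-tH_\xi}1$ satisfies the same equation. As $A_\xi$ is bounded, Gronwall's inequality shows that $w_t=e^{-tH_\xi}1$.
\end{proof}

Because $[1,\pa_{j,\xi}g]=e_j(\xi)[1,g]$, we have $\|\pa_\xi g\|\ge|e(\xi)|\,|[1,g]|$. Together with (\ref{ell}) and Lemma \ref{gap}, this gives for $g$ in the domain of $\cL$
\be\label{coerc}
[g,H_\xi g]\ge\kappa\|\Pi g\|^2+\la|e(\xi)|^2\,|[1,g]|^2.
\ee
Let $K_\xi$ be the self-adjoint operator $\cL+\Pi A_\xi$ on $\cH_0$. Then $K_\xi\ge\kappa$ for every $\xi$, including $\xi=0$. We may therefore define a corrector $\Phi_\xi\in\cH_0$ and a real number $q(\xi)$ by
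\be\label{qdef}
\beta_\xi=\Pi A_\xi1,\qquad\Phi_\xi=-K_\xi^{-1}\beta_\xi,\qquad q(\xi)=[1,A_\xi1]-[\beta_\xi,K_\xi^{-1}\beta_\xi].
\ee

\begin{lem}\label{corr}
The function $q$ is smooth and even, has fourth derivatives bounded by $C$, and satisfies (\ref{qbound}). Furthermore
\be\label{cell}
H_\xi(1+\Phi_\xi)=q(\xi)\,1,\qquad\|\beta_\xi\|+\|\Phi_\xi\|\le C|\xi|.
\ee
\end{lem}

\begin{proof}
The bound in (\ref{cell}) follows from $\pa_\xi1=e(\xi)$ and $\|K_\xi^{-1}\|\le1/\kappa$. Since $\Pi H_\xi(1+\Phi_\xi)=\beta_\xi+K_\xi\Phi_\xi=0$, the function $H_\xi(1+\Phi_\xi)$ is constant. Its value is $[H_\xi1,1+\Phi_\xi]=[1,A_\xi1]+[\beta_\xi,\Phi_\xi]=q(\xi)$. This proves (\ref{cell}).

From (\ref{qdef}) we get $q(\xi)\le[1,A_\xi1]\le\La|e(\xi)|^2$. From (\ref{cell}) and (\ref{coerc}) we get $q(\xi)=[1+\Phi_\xi,H_\xi(1+\Phi_\xi)]\ge\la|e(\xi)|^2$. Complex conjugation turns $A_\xi,K_\xi,\beta_\xi$ into $A_{-\xi},K_{-\xi},\beta_{-\xi}$, so the real function $q$ is even.

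Finally, $A_\xi$ is a trigonometric polynomial in $\xi$ with bounded operator coefficients, and its derivatives up to order four have norm at most $C$. By the resolvent identity $K_\xi^{-1}$ is differentiable in norm, with
\[
\frac{\pa K_\xi^{-1}}{\pa\xi_j}=-K_\xi^{-1}\,\Pi\,\frac{\pa A_\xi}{\pa\xi_j}\,K_\xi^{-1}.
\]
Repeated differentiation of (\ref{qdef}), using $\|K_\xi^{-1}\|\le1/\kappa$, shows that $q$ is smooth with fourth derivatives bounded by $C$.
\end{proof}

\begin{proof}[Proof of Hypothesis \ref{hyp} in case {\rm (II)}]
Only (\ref{qapprox}) remains to be shown. Fix $\xi\in[-\pi,\pi]^d$, write $q=q(\xi)$, and put
\[
\sigma=\pi^{-2}\min\{4\la,\ \kappa/(2d)\}\,|\xi|^2.
\]
Then $\sigma\le\kappa/2$ and $\sigma\le\la|e(\xi)|^2\le q$, so (\ref{coerc}) gives $H_\xi\ge\sigma$. Let $w_t=e^{-tH_\xi}1$, which is $C^1$ in $t$ because $1$ lies in the domain of $H_\xi$. Set
\[
z(t)=[1,w_t],\qquad r(t)=[\Phi_\xi,w_t]=[\Phi_\xi,\Pi w_t].
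\]
We have $|z(t)|\le e^{-\sigma t}$, and $z(t)=\hat G_\ba(\xi,t)$ by Lemma \ref{fk}.

Applying $\Pi$ to the equation $dw_t/dt=-H_\xi w_t$ gives
\[
\frac{d}{dt}\Pi w_t=-K_\xi\Pi w_t-z(t)\beta_\xi,\qquad\Pi w_0=0.
\]
Since $K_\xi\ge\kappa$, Duhamel's formula and (\ref{cell}) yield
\be\label{rbound}
|r(t)|\le\|\Phi_\xi\|\,\|\beta_\xi\|\int_0^te^{-\kappa(t-s)}e^{-\sigma s}\,ds\le C|\xi|^2e^{-\sigma t}.
\ee
On the other hand, the identity in (\ref{cell}) shows that
\[
\frac{d}{dt}(z+r)=-[H_\xi(1+\Phi_\xi),w_t]=-qz=-q(z+r)+qr,\qquad z(0)+r(0)=1.
\]
Solving this scalar equation, we find
\[
z(t)-e^{-tq}=-r(t)+q\int_0^te^{-q(t-s)}r(s)\,ds.
\]
By (\ref{rbound}) and $\sigma\le q\le\La|\xi|^2$, the right side has modulus at most $C|\xi|^2(1+t|\xi|^2)e^{-\sigma t}$. This is (\ref{qapprox}), and the proofs of Theorems \ref{rate} and \ref{main} are complete.
\end{proof}

\end{document}
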